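\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\go}{\omega}
\newcommand{\gp}{\varphi}
\newcommand{\tgp}{\widetilde\varphi}
\newcommand{\gep}{\varepsilon}
\newcommand{\rbar}{\overline r}
\newcommand{\ee}{\mathsf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\tr}{Tr}
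\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Brownian approximation of semiflexible polymers]{Optimal Brownian approximation for semiflexible heteropolymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a polymer chain built from a fixed sequence of rotations, the disorder, perturbed by independent random rotations, the thermal noise. Caravenna, Giacomin and Gubinelli proved a quenched invariance principle for irreducible noise and ergodic disorder. We show that for \emph{every} disorder sequence the first $n$ monomers stay within distance $O(\log n)$ of a Brownian motion run on a deterministic clock, with exponential tails and with constants that do not depend on the disorder. This rate is optimal. So is our condition on the noise: it is necessary and sufficient for an isotropic, non-degenerate Brownian limit under all ergodic disorders. The main tool is a Koml\'os--Major--Tusn\'ady theorem for vector-valued martingales, which we prove by replacing one increment at a time.
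\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
A semiflexible polymer keeps its direction over many monomers, and it resembles a random walk only on long scales. When the monomers are not all alike, as in DNA, each junction also has its own preferred bend. Both features are present in the following model, studied by Caravenna, Giacomin and Gubinelli \cite{CGG}.

Let $d\ge2$ and let $\ee$ be the last coordinate vector of $\R^d$. The \emph{thermal noise} is a sequence $(\{r_k\}_{k\ge1},\bP)$ of independent elements of $SO(d)$ with common law $Q$. The \emph{disorder} is a sequence $\go=\{\go_k\}_{k\ge1}$ in $SO(d)$. Given an initial frame $R\in SO(d)$, we set
\begin{equation}\label{eq:model}
\gp_0:=R,\qquad \gp_k:=R\,\go_1r_1\cdots\go_kr_k,\qquad X_n^\go:=\sum_{k=0}^n\gp_k\,\ee .
\end{equation}
When $\go$ is random, it is independent of the noise and its law is denoted by $\bbP$. We write
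\[
\rbar:=\bE\,r_1,\qquad \rho:=\|\rbar\|_{\rm op},\qquad t_n^\go:=\frac1d\,\bE|X_n^\go|^2 .
\]
Thus $t_n^\go$ is the mean square end-to-end distance per coordinate. It does not depend on $R$.

\subsection{Invariance principles and their rates}
We call a subspace $V\subseteq\R^d$ \emph{rigid} if $gV$ is the same for all $g\in\supp Q$. The main result of \cite{CGG} assumes that only $\{0\}$ and $\R^d$ are rigid and that $\go$ is stationary and ergodic. It states that, for $\bbP$-almost every $\go$, the linearly interpolated process $B_N^\go(t):=X^\go_{Nt}/\sqrt N$ converges in law to $\sigma B$, where $B$ is a standard Brownian motion in $\R^d$ and
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac1d+\frac2d\sum_{k\ge1}\bbE\,\langle \ee,\go_1\rbar\cdots\go_k\rbar\,\ee\rangle .
\end{equation}
No rate of convergence is given. Without disorder the chain is a random walk on the group of Euclidean motions. Its central limit theorem goes back to \cite{Gor,Roy}, and very precise local theorems are known for its position at a single time \cite{Var,LV,DH}.

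Here we ask how close the whole trajectory is to a Brownian path. For i.i.d.\ steps with exponential moments the answer is the bound $O(\log n)$ of Koml\'os, Major and Tusn\'ady \cite{KMT}, extended to vectors in \cite{Ein,Zai}. Less is known under dependence. The Skorokhod embedding of martingales does not go below $n^{1/4}$ \cite{Kie}, and spectral and mixing methods give errors $n^{1/4+\gep}$ (see \cite{Gou,Haf} and the recent discussion in \cite{FW}). Smaller errors have been obtained for functions of independent variables that forget their remote arguments \cite{BLW,KW}, and $O(\log^2n)$ for scalar observables of quickly mixing maps \cite{CDKM}. The rate $O(\log n)$ is known for bounded scalar functions of geometrically ergodic Markov chains \cite{MR}.

These results do not cover the model \eqref{eq:model}. A change of $r_1$ rotates all the later monomers, so it is never forgotten. Moreover the Markov chain $\{\gp_k\}_k$ is inhomogeneous and, when $Q$ is discrete, it need not mix in total variation.

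\subsection{The main results}
We denote by $\Pi_V$ the orthogonal projection on $V$. Our condition on the noise is the following.

\begin{assumption}\label{ass:noise}
At least one of these two conditions holds:
\begin{itemize}
\item[(N1)] the only rigid subspaces are $\{0\}$ and $\R^d$;
\item[(N2)] $\rbar\,\ee=0$, and $|\Pi_V\ee|^2=(\dim V)/d$ for every rigid subspace $V$.
\end{itemize}
\end{assumption}

Condition (N1) is the hypothesis of \cite{CGG}. For an example in which only (N2) holds, take three orthogonal axes of $\R^3$ making equal angles with $\ee$, and let $Q$ be uniform on the identity and the three half-turns about these axes.

\begin{theorem}\label{th:main}
Under Assumption~\ref{ass:noise} we have $\rho<1$, and there are constants $C,c>0$, depending only on $Q$, with the following properties.
\begin{enumerate}
\item[(i)] For every sequence $\go$ and every $R$, the chain $X^\go$ can be coupled with a standard Brownian motion $B$ so that
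\begin{equation}\label{eq:main}
\bP\Big(\max_{k\le n}\big|X_k^\go-B(t_k^\go)\big|>C\log n+x\Big)\le Ce^{-cx}
\qquad\text{for all } n\ge1,\ x\ge0 .
\end{equation}
In particular $X_n^\go=B(t_n^\go)+O(\log n)$ almost surely. Moreover
\begin{equation}\label{eq:clock}
c(l-k)-C\le t_l^\go-t_k^\go\le C(l-k)\qquad\text{for all } k<l .
\end{equation}
\item[(ii)] If $\go$ is stationary and ergodic, then $t_n^\go/n\to\sigma^2$ for $\bbP$-almost every $\go$, and $\sigma^2\ge(1-\rho^2)/(4d)$.
\item[(iii)] If $\go$ is i.i.d., then for $\bbP$-almost every $\go$ there is also a coupling for which \eqref{eq:main} holds with $\sigma^2k$ in place of $t_k^\go$ and with right-hand side $C(\go)e^{-cx}$, where $C(\go)<\infty$.
\end{enumerate}
\end{theorem}

Neither the rate nor the assumption can be improved.

\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass:noise} there is $\kappa>0$ such that, for every $\go$ and every coupling of $X^\go$ with a standard Brownian motion $B$,
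\[
\liminf_{n\to\infty}\frac1{\log n}\max_{k\le n}\big|X_k^\go-B(t_k^\go)\big|\ge\kappa\qquad\text{almost surely.}
\]
\item[(ii)] If Assumption~\ref{ass:noise} fails, there is an i.i.d.\ disorder (possibly constant) such that, for $\bbP$-almost every $\go$, there is no $\sigma>0$ for which $B_N^\go$ converges in law to $\sigma B$.
\end{enumerate}
\end{theorem}

Let us record some consequences.
\begin{itemize}
\item Parts (i) and (ii) of Theorem~\ref{th:main} imply the invariance principle of \cite{CGG}, by Brownian scaling. In view of Theorem~\ref{th:sharp}, that invariance principle holds for all ergodic disorders \emph{if and only if} $Q$ satisfies Assumption~\ref{ass:noise}.
\item For almost every realization of an i.i.d.\ disorder, the Prokhorov distance on $C([0,1])$ between $B_N^\go$ and $\sigma B$ is $O(\log N/\sqrt N)$.
\item If $\ell_n/\log n\to\infty$, the loop formation probability $\bP(|X_n^\go|\le\ell_n)$ is asymptotic to $\bP(|B(t_n^\go)|\le\ell_n)$, uniformly in $\go$. To see this, take $x=(d/c)\log n$ in \eqref{eq:main}, and note that dilating a centered ball by $\lambda\ge1$ multiplies its Gaussian mass by at most $\lambda^d$.
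\end{itemize}

\begin{rem}
An estimate like \eqref{eq:main} with the linear clock $\sigma^2k$ forces $t_n^\go=\sigma^2n+O(\sqrt n\log n)$, as one sees by comparing $L^2$ norms. This is a quantitative property of the disorder, and it is the reason for using $t_k^\go$ in part (i).
\end{rem}

\subsection{Beyond the isotropic case}
When Assumption~\ref{ass:noise} fails, the chain may still have a Brownian limit, possibly anisotropic or degenerate.

\begin{proposition}\label{th:beyond}
Let $R=I$.
\begin{enumerate}
\item[(i)] Suppose that $\rho<1$ and that $\go$ is stationary and ergodic. Then, for $\bbP$-almost every $\go$, $B_N^\go$ converges in law to $S(\go)^{1/2}B$, where $S(\go)$ is a nonnegative symmetric matrix of trace $d\sigma^2>0$.
\item[(ii)] Suppose that $\go_k=I$ for all $k$, and let $Q$ be arbitrary. Then there are a vector $m$, a nonnegative symmetric matrix $S$ and a coupling for which \eqref{eq:main} holds with $km+S^{1/2}B(k)$ in place of $B(t_k^\go)$.
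\end{enumerate}
\end{proposition}

\subsection{On the proofs}
As in \cite{CGG}, we approximate the chain by a martingale. The main new ingredient is Theorem~\ref{th:mart}, a strong approximation with logarithmic error for martingales. We turn the increments into Gaussian ones, one at a time, starting from the last. At each step the future is already Brownian, and the discrepancy can be spread over it. If the covariances match, the path moves by about $1/s$ at time distance $s$, and these displacements add up to $\log n$.

The scheme is Lindeberg's, and a similar harmonic sum appears in Bolthausen's bound for a martingale at a single time \cite{Bol}. Each replacement uses the innovation process of filtering theory, which also underlies the F\"ollmer drift and stochastic localization; see \cite{EMZ} for their use in the central limit theorem. The covariances of the polymer are controlled by a forward--backward martingale decomposition, an idea of Lyons and Zheng \cite{LZ}.

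Theorem~\ref{th:main} is proved in Section~\ref{sec:strong}, Theorem~\ref{th:sharp} in Section~\ref{sec:sharp} and Proposition~\ref{th:beyond} in the two appendices.

\section{The strong approximation}\label{sec:strong}

We first work under an abstract condition, Hypothesis~\ref{hyp}, and we then check it for the polymer. Matrices carry the scalar product $\langle a,b\rangle=\tr(a^*b)$ and the associated norm $\|\cdot\|$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{An abstract condition}
Let $\eta_0,\eta_1,\ldots$ be random elements of Polish spaces and let $\cF_k:=\sigma(\eta_0,\ldots,\eta_k)$. Let $M_n=\xi_1+\cdots+\xi_n$ be a martingale for this filtration, with values in $\R^d$, where now $d\ge1$. Given deterministic numbers $\tau_k$, we set
\[
t_n:=\tau_1+\cdots+\tau_n,\qquad \delta_k:=\bE[\xi_k\xi_k^*\,|\,\cF_{k-1}]-\tau_kI .
\]

\begin{hypothesis}\label{hyp}
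There is $K\ge1$ such that:
\begin{itemize}
\item[(a)] $|\xi_k|\le K$ and $1/K\le\tau_k\le K$ for all $k$;
\item[(b)] $\delta_k=\delta_k'+\delta_k''$, where the random matrices $\delta'_k,\delta''_k$ (not necessarily adapted) satisfy, for all $n$ and all deterministic matrices $a_1,\ldots,a_n$,
\begin{equation}\label{eq:subg}
\bE\exp\Big(\sum_{k\le n}\langle a_k,\delta_k'\rangle\Big)\le\exp\Big(K\sum_{k\le n}\|a_k\|^2\Big),
\qquad \Big\|\sum_{k\le n}\delta_k''\Big\|\le K .
\end{equation}
\end{itemize}
\end{hypothesis}

Note that (b) allows the bracket of $M$ to fluctuate around $t_nI$ on the scale $\sqrt n$.

\begin{theorem}\label{th:mart}
Under Hypothesis~\ref{hyp}, the sequence $\{\eta_k\}_k$ can be coupled with a standard Brownian motion $B$, independent of $\eta_0$, so that
\[
\bP\Big(\max_{k\le n}|M_k-B(t_k)|>C\log n+x\Big)\le Ce^{-cx}\qquad\text{for all } n\ge1,\ x\ge0 .
\]
The constants depend only on $K$ and $d$.
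\end{theorem}

The proof occupies \S\S\ref{sec:one}--\ref{sec:sum}, where all constants depend only on $K$ and $d$.

\subsection{Replacing one increment}\label{sec:one}
Let $\mu$ be a centered law on $\{|z|\le K\}$ with covariance $\tau I+\delta$, where $0<\tau\le K$. Let $\xi$ have law $\mu$, let $W$ be an independent standard Brownian motion and put $Y(v):=\xi+W(v)$. For $a\in\R^d$, $\lambda\ge0$ and $v,s>0$ we define
\begin{gather}
F(a,\lambda):=\frac{\int z\,e^{\langle z,a\rangle-\lambda|z|^2/2}\,\mu(\mathrm dz)}{\int e^{\langle z,a\rangle-\lambda|z|^2/2}\,\mu(\mathrm dz)},
\qquad
\gep(v):=F\Big(\frac{Y(v)}v,\frac1v\Big)-\frac{\tau Y(v)}{v+\tau},\notag\\
\Delta(s):=(s+\tau)\int_s^\infty\frac{\gep(v)}{v(v+\tau)}\dd v .\label{eq:Delta}
\end{gather}

\begin{lemma}\label{lem:one}
The process $\{Y(s)-\Delta(s)\}_{s>0}$ has the law of $\{W(\tau+s)\}_{s>0}$. Moreover, for $s\ge1$,
\begin{gather}
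|\Delta(s)|\le Cs\int_s^\infty\frac{1+|W(v)|}{v^3}\dd v,\qquad
|\Delta'(s)|\le\frac{|\Delta(s)|}s+C\,\frac{1+|W(s)|}{s^2},\label{eq:crude}\\
\Big|\Delta(s)-s\int_s^\infty\frac{\delta\,W(v)}{v^3}\dd v\Big|\le\frac Cs+Cs\int_s^\infty\frac{|W(v)|^2}{v^4}\dd v .\label{eq:fine}
\end{gather}
\end{lemma}

\begin{proof}
By time inversion, $Z(\lambda):=\lambda Y(1/\lambda)$ is the sum of $\lambda\xi$ and a standard Brownian motion independent of $\xi$. By the Cameron--Martin and Bayes formulas, the conditional mean of $\xi$ given $\{Z(\lambda')\}_{\lambda'\le\lambda}$ is $F(Z(\lambda),\lambda)$. Hence
\[
\beta(\lambda):=Z(\lambda)-\int_0^\lambda F(Z(\lambda'),\lambda')\dd\lambda'
\]
is a continuous martingale in the filtration of $Z$, with bracket $\lambda I$. By L\'evy's theorem it is a standard Brownian motion. Next,
\[
\mathrm d\,\frac{Z(\lambda)}{1+\tau\lambda}=\frac{\mathrm d\beta(\lambda)}{1+\tau\lambda}+\Big(F(Z(\lambda),\lambda)-\frac{\tau Z(\lambda)}{1+\tau\lambda}\Big)\frac{\mathrm d\lambda}{1+\tau\lambda},
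\]
and the term in parentheses is $\gep(1/\lambda)$. Integrating over $[0,1/s]$ and multiplying by $s+\tau$, we get
\[
Y(s)-\Delta(s)=(s+\tau)\int_0^{1/s}\frac{\mathrm d\beta(\lambda)}{1+\tau\lambda}.
\]
This is a continuous centered Gaussian process. Since $\int_0^{1/s'}(1+\tau\lambda)^{-2}\dd\lambda=1/(s'+\tau)$, its covariance at times $s\le s'$ is $(s+\tau)I$. The first claim follows.

The first and second derivatives of $F$ are cumulants of bounded variables under a tilt of $\mu$, so they are bounded by $C$. Moreover $F(0,0)=0$ and $\partial_aF(0,0)=\tau I+\delta$. Therefore
\[
|F(a,\lambda)|\le C(|a|+\lambda),\qquad |F(a,\lambda)-(\tau I+\delta)a|\le C(|a|^2+\lambda).
\]
Since $|Y-W|\le K$, we obtain for $v\ge1$
\begin{equation}\label{eq:eps}
|\gep(v)|\le C\,\frac{1+|W(v)|}v,\qquad
\Big|\gep(v)-\frac{\delta\,W(v)}v\Big|\le C\Big(\frac1v+\frac{|W(v)|^2}{v^2}\Big).
\end{equation}
The first bound gives \eqref{eq:crude}, because $\Delta'(s)=\Delta(s)/(s+\tau)-\gep(s)/s$. For \eqref{eq:fine}, note that when $v\ge s\ge 1$
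\[
0\le\frac{s+\tau}{v(v+\tau)}-\frac s{v^2}\le\frac K{v^2}
\qquad\text{and}\qquad |\gep(v)|\le C\Big(1+\frac{|W(v)|^2}{v^2}\Big).
\]
So $\Delta(s)$ differs from $s\int_s^\infty\gep(v)v^{-2}\dd v$ by at most the right-hand side of \eqref{eq:fine}. The second bound in \eqref{eq:eps} concludes the proof.
\end{proof}

\subsection{The coupling}
Fix $n$ and let $W^n$ be a standard Brownian motion independent of $\cF_n$. We construct $W^{n-1},\ldots,W^0$ in turn.

Suppose that $W^k$ is a Brownian motion independent of $\cF_k$. Define $\Delta_k$ by \eqref{eq:Delta}, with $\xi=\xi_k$, $W=W^k$, $\tau=\tau_k$ and with $\mu$ the conditional law of $\xi_k$ given $\cF_{k-1}$. Set
\[
W^{k-1}(\tau_k+s):=\xi_k+W^k(s)-\Delta_k(s),\qquad s>0 .
\]
By Lemma~\ref{lem:one} this has almost surely a limit as $s\downarrow0$. On $[0,\tau_k]$ we let $W^{k-1}$ be a Brownian bridge from $0$ to this limit, sampled with fresh randomness. The same lemma, applied conditionally on $\cF_{k-1}$, shows that $W^{k-1}$ is a standard Brownian motion independent of $\cF_{k-1}$.

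The laws of $\{(\eta_k,W^k)\}_{k\le n}$ obtained in this way are consistent as $n$ varies. By Kolmogorov's theorem we may realize the whole sequence on one space, and we set $B:=W^0$. It is independent of $\eta_0$.

We now introduce the hybrid paths
\[
H_k(t):=\sum_{j\le k}\xi_j\ind_{\{t_j\le t\}}+W^k\big((t-t_k)_+\big),\qquad D_k:=H_k-H_{k-1}.
\]
Then $H_0=B$ and $H_n(t_k)=M_k$ for $k\le n$, so it is enough to bound $\sup_t|H_0(t)-H_n(t)|$. By construction,
\begin{equation}\label{eq:D}
D_k(t)=0\quad\text{for } t\le t_{k-1},\qquad D_k(t)=\Delta_k(t-t_k)\quad\text{for } t>t_k .
\end{equation}

\subsection{A good event}
Fix $n\ge2$ and $x\ge1\vee\log n$, and put
\[
T:=Kn+n^3x,\qquad \psi(u):=u^{1/3}+u^{2/3}.
\]
Whenever a time $t$ is given, we write $s_j:=t-t_j$. These numbers are at least $1/K$ apart, so sums of powers of $s_j$ can be compared with integrals. We do so without further comment.

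A pair $(t,J)$ is called \emph{admissible} if $t\le T+1$ is a positive integer and $J\subseteq\{1,\ldots,n\}$ is an interval on which $s_j\ge1$. There are at most $Cn^5x$ such pairs, and each of them satisfies
\begin{equation}\label{eq:harm}
\sum_{j\in J}\frac1{s_j}\le C\log n .
\end{equation}
For an admissible pair, an index $j\in J$ and a path $f$ we set
\begin{gather*}
\Lambda_j(f):=s_j\int_t^\infty\frac{f(y)}{(y-t_j)^3}\dd y,\qquad
N_j(f):=s_j\int_t^\infty\frac{|f(y)|^2}{(y-t_j)^4}\dd y,\\
\ell(t,J):=\sum_{j\in J}\delta_j\,\Lambda_j(H_n-M_j),\qquad
q(t,J):=\sum_{j\in J}N_j(H_n-M_j).
\end{gather*}

\begin{lemma}\label{lem:good}
With probability at least $1-Cn^Cx\,e^{-cx}$, all of the following hold:
\begin{itemize}
\item[(G1)] $|W^k(v)|\le x\,\psi(v/x)$ for all $v\ge0$ and $0\le k\le n$;
\item[(G2)] $\|\delta_{k+1}+\cdots+\delta_l\|\le\sqrt{x(l-k)}$ for all $0\le k<l\le n$;
\item[(G3)] $q(t,J)\le x$ for every admissible pair;
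\item[(G4)] $|\ell(t,J)|\le x$ for every admissible pair.
\end{itemize}
\end{lemma}

\begin{proof}
By a union bound, it suffices to show that each condition fails with probability at most $Cn^Ce^{-cx}$ for a fixed $k$, $(k,l)$ or $(t,J)$.

By scaling, (G1) fails for a given $k$ with probability $\bP(\sup_u|W(u)|/\psi(u)>\sqrt x)$. On $[2^i,2^{i+1}]$, $i\in\mathbb Z$, we have $\psi\ge2^{i/2+|i|/6}$. So this probability is at most $C\sum_i\exp(-cx2^{|i|/3})\le Ce^{-cx}$. For (G2), we apply Chernoff's bound and \eqref{eq:subg} to each matrix entry.

For the other two conditions we use the filtration $\cG_y$ generated by the $\eta_k$ with $k\le n$ and $t_k\le y$, and by $W^n$ up to time $(y-t_n)_+$. In this filtration $H_n$ is a martingale. It vanishes at negative times, has bounded jumps at $t_1,\ldots,t_n$ and is Brownian afterwards.

\smallskip
\emph{Condition} (G3). For $i\ge0$, let $2^{i/2}O_i^\pm$ be the oscillation of $H_n$ on the interval $t\pm[2^i-1,2^{i+1}-1]$. If $y$ is the left endpoint of this interval, Azuma's maximal inequality and the reflection principle give
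\begin{equation}\label{eq:osc}
\bE\big[\exp\big(c\,(O_i^\pm)^2\big)\,\big|\,\cG_y\big]\le2 .
\end{equation}
Let $j\in J$, $y\ge t$ and $v:=y-t_j\ge1$. The intervals with $2^i\le2v$ cover $[t_j,y]$, so by the Cauchy--Schwarz inequality
\[
|H_n(y)-M_j|^2\le C\sqrt v\sum_{i:\,2^i\le2v}2^{i/2}\big((O_i^+)^2+(O_i^-)^2\big).
\]
Integrating in $y$ and summing in $j$, we get
\[
q(t,J)\le C\sum_{i\ge0}w_i\big((O_i^+)^2+(O_i^-)^2\big),\qquad
w_i:=2^{i/2}\sum_{j\in J}\frac{s_j}{(s_j\vee2^i)^{5/2}} .
\]
We have $\sup_iw_i\le C$ and, by \eqref{eq:harm}, $\sum_iw_i\le C\sum_j1/s_j\le C\log n$. We now use \eqref{eq:osc} and Jensen's inequality on the successive intervals, and then monotone convergence. For a small constant $\lambda>0$ this yields $\bE\,e^{\lambda q(t,J)}\le\exp(C\sum_iw_i)\le n^C$. Markov's inequality gives the required bound.

\smallskip
\emph{Condition} (G4). Let $\nu$ be the sum of the counting measure on $\{t_1,\ldots,t_n\}$ and the Lebesgue measure on $(t_n,\infty)$. Integration by parts gives
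\[
\ell(t,J)=\int P(u)\dd H_n(u),\qquad P(u):=\sum_{j\in J}a_j(u)\,\delta_j,\qquad
a_j(u):=\frac{s_j\ind_{\{u>t_j\}}}{2\,((t\vee u)-t_j)^2}.
\]
The integrand is predictable. Put $\cV:=\int\|P\|^2\dd\nu$. By Hoeffding's lemma,
\[
\bE\exp\big(\langle z,\ell(t,J)\rangle-K^2|z|^2\cV/2\big)\le1\qquad\text{for all } z\in\R^d,
\]
so that $\bP(|\ell(t,J)|>x,\ \cV\le x)\le Ce^{-cx}$. It remains to bound $\bP(\cV>x)$. We have $\cV\le2\cV'+2\cV''$, where $\cV'$ and $\cV''$ are defined like $\cV$ with $\delta'$ and $\delta''$ in place of $\delta$.

For fixed $u$, the sequence $j\mapsto a_j(u)$ is unimodal and lies between $0$ and $1/(1+|u-t|)$. Summation by parts gives $\|\sum_ja_j(u)\delta_j''\|\le C/(1+|u-t|)$. Hence $\cV''\le C$.

Next, $\cV'=\sum_{i,j\in J}\Gamma_{ij}\langle\delta_i',\delta_j'\rangle$, where $\Gamma_{ij}:=\int a_ia_j\dd\nu$. Since $a_j\le1/s_j$ and $\int a_j\dd\nu\le C$, we have
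\[
0\le\Gamma_{ij}\le\frac C{s_i\vee s_j}.
\]
Thus $\tr\Gamma\le C\log n$. Moreover $\sum_j\Gamma_{ij}s_j^{-1/2}\le Cs_i^{-1/2}$, so $\|\Gamma\|_{\rm op}\le C$ by Schur's test. We linearize the quadratic form in the usual way. Let $\{G_j\}_{j\in J}$ be centered Gaussian matrices, independent of everything else, whose $d^2$ entries form independent vectors with covariance $\Gamma$. By \eqref{eq:subg}, for a small constant $\lambda>0$,
\begin{align*}
\bE\,e^{\lambda\cV'}&=\bE\exp\Big(\sqrt{2\lambda}\sum_j\langle G_j,\delta_j'\rangle\Big)
\le\bE\exp\Big(2K\lambda\sum_j\|G_j\|^2\Big)\\
&=\det(1-4K\lambda\Gamma)^{-d^2/2}\le e^{C\tr\Gamma}\le n^C .
\end{align*}
Therefore $\bP(\cV>x)\le Cn^Ce^{-cx}$.
\end{proof}

\subsection{Summing the displacements}\label{sec:sum}
The rest of the argument is deterministic.

\begin{lemma}\label{lem:sum}
If {\rm(G1)--(G4)} hold, then $\sup_t|H_0(t)-H_n(t)|\le Cx$.
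\end{lemma}

\begin{proof}
Let $A\ge1$ be a constant to be chosen at the end. No constant $C$ in the following estimates depends on $A$. We put
\[
L:=Ax,\qquad b:=A^{3/4}x,\qquad E_k:=H_k-H_n=-\sum_{k<j\le n}D_j,
\]
and we prove by downward induction that $\sup_t|E_k(t)|\le b$ for $0\le k\le n$. This is trivial for $k=n$. Assume it for all indices larger than $k$, and fix $t\ge0$.

\smallskip
\emph{Step 1: crude bounds.} By (G1), \eqref{eq:crude} and \eqref{eq:D},
\begin{equation}\label{eq:crude2}
|D_j(y)|\le C\,\psi\Big(\frac x{(y-t_j)\vee1}\Big)\quad\text{for all } y,\qquad
|\Delta_j'(s)|\le\frac Cs\Big(\frac xs\Big)^{1/3}\quad\text{for } s\ge x .
\end{equation}
For $y\le t_j+1$ the first bound comes directly from (G1), since then $|D_j(y)|\le K+\sup_{[0,1]}|W^j|+\sup_{[0,K+1]}|W^{j-1}|$.

If $t\ge T$, then $s_j\ge n^3x$ for all $j\le n$, and so $|E_k(t)|\le Cn\,\psi(n^{-3})\le C$. From now on let $t<T$. Since $D_j(t)=0$ when $s_j\le-K$, the indices with $s_j<L$ contribute
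\begin{equation}\label{eq:near}
\sum_{j\le n:\,s_j<L}|D_j(t)|\le C\big(x^{1/3}L^{2/3}+x^{2/3}L^{1/3}\big)\le CA^{2/3}x .
\end{equation}
The remaining indices form an interval $J:=\{j:\ k<j\le n,\ s_j\ge L\}$. By the second bound in \eqref{eq:crude2}, replacing $t$ by $\lceil t\rceil$, with $J$ unchanged, alters $\sum_{j\in J}D_j(t)$ by at most $C$. In estimating this sum we may therefore assume that $(t,J)$ is admissible, with $s_j\ge L$ on $J$.

\smallskip
\emph{Step 2: the fine expansion.} For $j\in J$ and $y\ge t$ we have
\[
W^j(y-t_j)=\big(H_n(y)-M_j\big)+E_j(y),
\]
and $N_j(E_j)\le b^2/s_j^2$ by the induction hypothesis. So \eqref{eq:fine}, \eqref{eq:harm}, (G3) and (G4) give
\begin{equation}\label{eq:far}
\Big|\sum_{j\in J}D_j(t)\Big|\le Cx+\frac{Cb^2}L+\Big|\sum_{j\in J}\delta_jf_j\Big|,
\qquad\text{where } f_j:=\Lambda_j(E_j).
\end{equation}

\smallskip
\emph{Step 3: the last sum.} The vectors $f_j$ are small and vary slowly:
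\begin{equation}\label{eq:f}
|f_j|\le\frac b{s_j},\qquad
|f_j-f_{j-1}|\le\frac C{s_j}\Big(\frac x{s_j}\Big)^{1/3}+\frac{Cb}{s_j^2}\quad\text{if } j-1,j\in J .
\end{equation}
The first bound is immediate from the induction hypothesis. For the second, write $f_j-f_{j-1}=\Lambda_j(D_j)+(\Lambda_j-\Lambda_{j-1})(E_{j-1})$. The first term is controlled by \eqref{eq:crude2}. For the other one we use the induction hypothesis and the fact that the derivative in $s$ of the kernel $s(s+y-t)^{-3}$ is at most $2(s+y-t)^{-3}$ in absolute value.

Fix $i\ge0$, put $u:=2^iA$ and $s:=ux$, and consider the interval $J_i:=\{j\in J:\ s\le s_j<2s\}$. It has at most $Cs$ elements. We cut it into at most $Cs/p$ blocks of length at most $p:=\lceil xu^{1/6}\rceil$, and in each block we replace $f_j$ by its value at the first index. We bound the resulting sum by (G2), and the error by \eqref{eq:f} and $\|\delta_j\|\le C$. This gives
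\[
\Big|\sum_{j\in J_i}\delta_jf_j\Big|
\le C\,\frac sp\,\sqrt{xp}\;\frac bs+Csp\Big(\frac{u^{-1/3}}s+\frac b{s^2}\Big)
\le C\big(bu^{-1/12}+xu^{-1/6}+bu^{-5/6}\big).
\]
Since $x\le b$, summation over $i$ yields $|\sum_{j\in J}\delta_jf_j|\le CbA^{-1/12}$.

\smallskip
Combining this with \eqref{eq:near} and \eqref{eq:far}, we obtain for every $t$
\[
|E_k(t)|\le C\Big(A^{2/3}x+\frac{b^2}{Ax}+bA^{-1/12}\Big)\le CA^{-1/12}\,b .
\]
We choose $A$ so large that $CA^{-1/12}\le1$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mart}]
By Lemmas~\ref{lem:good} and~\ref{lem:sum}, for $n\ge2$ and $x\ge1\vee\log n$,
\[
\bP\Big(\max_{k\le n}|M_k-B(t_k)|>Cx\Big)\le Cn^Cx\,e^{-cx}.
\]
It remains to replace $x$ by $C'\log n+x$, with $C'$ large, and to adjust the constants.
\end{proof}

\subsection{The martingale of the polymer and its clock}\label{sec:polymer}
We return to the model \eqref{eq:model}, and from now on constants depend only on $Q$. We will use several times the following consequence of strict convexity: if a random vector lies on a centered Euclidean sphere and its mean lies on the same sphere, then it is almost surely constant.

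Let us first show that Assumption~\ref{ass:noise} implies $\rho<1$. If $|\rbar u|=|u|=1$, then $gu=\rbar u$ for all $g\in\supp Q$, so the line $\R u$ is rigid. This contradicts (N1). Under (N2) it gives both $\langle \ee,u\rangle^2=1/d$ and $\langle \ee,u\rangle=\bE\langle r_1\ee,r_1u\rangle=\langle\rbar \ee,\rbar u\rangle=0$, again a contradiction.

In the rest of this subsection we assume only that $\rho<1$. For $k\ge0$ let
\[
h_k:=\ee+\sum_{j\ge1}\go_{k+1}\rbar\cdots\go_{k+j}\rbar\,\ee,\qquad\text{so that}\qquad
|h_k|\le\frac1{1-\rho},\quad h_k=\ee+\go_{k+1}\rbar\,h_{k+1}.
\]
With $\tgp_k:=\gp_{k-1}\go_k$, the vectors
\[
\xi_k:=\tgp_k(r_k-\rbar)h_k=\gp_kh_k-\gp_{k-1}(h_{k-1}-\ee)
\]
are bounded martingale differences. Their partial sums $M_n$ satisfy
\begin{equation}\label{eq:XM}
X_n^\go=M_n+Rh_0-\gp_n(h_n-\ee),\qquad\text{hence}\qquad|X_n^\go-M_n|\le C .
\end{equation}
The conditional covariance of $\xi_k$ is $\tgp_k\Sigma_k\tgp_k^*$, where $\Sigma_k$ is the covariance matrix of $r_1h_k$ under $\bP$. We set $\gamma_k:=(\tr\Sigma_k)/d$, that is,
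\begin{equation}\label{eq:gamma}
d\,\gamma_k=|h_k|^2-|\rbar h_k|^2=|h_k|^2-|h_{k-1}|^2+2\langle \ee,h_{k-1}\rangle-1 .
\end{equation}
Clearly $(1-\rho^2)|h_k|^2/d\le\gamma_k\le C$. The recursion for $h_k$ gives $|h_k|+|h_{k+1}|\ge1$, so
\begin{equation}\label{eq:lower}
\frac{\gamma_k+\gamma_{k+1}}2\ge\frac{1-\rho^2}{4d}.
\end{equation}
Conditioning on $r_1,\ldots,r_k$ shows that $|\bE\langle\xi_k,\gp_n(h_n-\ee)\rangle|\le C\rho^{n-k}$ for $k\le n$. Hence, by \eqref{eq:XM},
\begin{equation}\label{eq:tn}
\big|t_n^\go-(\gamma_1+\cdots+\gamma_n)\big|\le C .
\end{equation}
This proves \eqref{eq:clock}. If $\go$ is stationary and ergodic, the ergodic theorem gives $t_n^\go/n\to\bbE\gamma_1$. By \eqref{eq:gamma} the limit equals $(2\,\bbE\langle \ee,h_0\rangle-1)/d=\sigma^2$, and by \eqref{eq:lower} it is at least $(1-\rho^2)/(4d)$. This proves part (ii) of Theorem~\ref{th:main}.

\subsection{Proof of Theorem~\ref{th:main}}
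It remains to control the traceless part of the conditional covariance,
\[
\zeta_k:=\tgp_k(\Sigma_k-\gamma_kI)\tgp_k^* .
\]

\begin{lemma}\label{lem:zeta}
Let Assumption~\ref{ass:noise} hold, and let $R$ be Haar distributed and independent of the noise. Then, for every $\go$, every $n$ and all matrices $a_1,\ldots,a_n$,
\[
\bE\exp\Big(\sum_{k\le n}\langle a_k,\zeta_k\rangle\Big)\le\exp\Big(C\sum_{k\le n}\|a_k\|^2\Big).
\]
\end{lemma}

\begin{proof}
On symmetric matrices, consider the contraction $\cT a:=\bE[r_1ar_1^*]$ and its adjoint $\cT^*a=\bE[r_1^*ar_1]$. We claim that $\Sigma_k-\gamma_kI$ is orthogonal to the kernel of $1-\cT\cT^*$.

If $a$ is in this kernel, then $\|\cT^*a\|=\|a\|$, so $g^*ag$ is the same matrix $a'$ for all $g\in\supp Q$. Every such $g$ maps each eigenspace $V$ of $a'$ onto the corresponding eigenspace $V'$ of $a$. In particular $V$ is rigid. Since $a$ is a combination of the projections $\Pi_{V'}$, it suffices to check that $\langle\Sigma_k,\Pi_{V'}\rangle=\gamma_k\dim V$. Under (N1) we have $V'=\R^d$, and this is the definition of $\gamma_k$. Under (N2) we have $h_k=\ee$, $\rbar h_k=0$ and $\gamma_k=1/d$, so that
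\[
\langle\Sigma_k,\Pi_{V'}\rangle=\bE|\Pi_{V'}r_1\ee|^2=|\Pi_V\ee|^2=(\dim V)/d .
\]
The claim is proved.

Since $1-\cT\cT^*$ is self-adjoint, we can write $\Sigma_k-\gamma_kI=b_k-\cT\cT^*b_k$ with $\|b_k\|\le C$. Then
\[
\zeta_k=\big[\tgp_kb_k\tgp_k^*-\gp_k(\cT^*b_k)\gp_k^*\big]+\big[\gp_k(\cT^*b_k)\gp_k^*-\tgp_k(\cT\cT^*b_k)\tgp_k^*\big].
\]
Because $\gp_k=\tgp_kr_k$, the second brackets are bounded martingale differences.

The first brackets are bounded martingale differences in reversed time. Indeed, $\gp_n$ is Haar distributed and independent of $r_1,\ldots,r_n$, so $r_k$ is independent of $\mathcal B_k:=\sigma(\gp_n,r_{k+1},\ldots,r_n)$. The frame $\gp_k$ is $\mathcal B_k$-measurable and $\tgp_k=\gp_kr_k^*$. Hence the first bracket is $\mathcal B_{k-1}$-measurable and has mean zero given $\mathcal B_k$.

We separate the two sums by the Cauchy--Schwarz inequality and apply Hoeffding's lemma to each of them.
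\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Fix $\go$ and take first $R$ Haar distributed. We apply Theorem~\ref{th:mart} with $\eta_0=R$, $\eta_k=r_k$ and
\[
\tau_k=\frac{\gamma_k+\gamma_{k+1}}2,\qquad\delta_k'=\zeta_k,\qquad\delta_k''=\frac{\gamma_k-\gamma_{k+1}}2\,I .
\]
By \eqref{eq:lower} and Lemma~\ref{lem:zeta}, Hypothesis~\ref{hyp} holds with a constant $K$ depending only on $Q$. By \eqref{eq:XM} we may replace $M_k$ by $X_k^\go$ in the conclusion. By \eqref{eq:tn} the Gaussian vectors $B(t_k)-B(t_k^\go)$ have bounded variance, so a union bound lets us replace $t_k$ by $t_k^\go$. This gives \eqref{eq:main} for the random initial frame.

Finally, let $R_0$ be a prescribed frame. Then $R_0R^{-1}X^\go$ is the chain started from $R_0$. Since $B$ is independent of $R$, the process $R_0R^{-1}B$ is a standard Brownian motion. The distances in \eqref{eq:main} are unchanged by this rotation.
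\end{proof}

\begin{proof}[Proof of part {\rm(iii)}]
We work under the joint law of the disorder, the noise and an independent Haar distributed $R$. We take $\eta_0=(R,\go)$, $\eta_k=r_k$ and
\[
\tau_k=\sigma^2,\qquad\delta_k'=\zeta_k+(\gamma_k-\sigma^2)I,\qquad\delta_k''=0 .
\]
The variable $\gamma_k$ has mean $\sigma^2$ and depends only on the $\go_i$ with $i>k$. A change of $\go_i$ alters it by at most $C\rho^{i-k}$. McDiarmid's bounded difference inequality and Young's convolution inequality therefore give, for real $\alpha_1,\ldots,\alpha_n$,
\[
\bbE\exp\Big(\sum_k\alpha_k(\gamma_k-\sigma^2)\Big)
\le\exp\Big(C\sum_i\Big(\sum_{k<i}|\alpha_k|\rho^{i-k}\Big)^2\Big)\le\exp\Big(C\sum_k\alpha_k^2\Big).
\]
Together with Lemma~\ref{lem:zeta} and the Cauchy--Schwarz inequality, this verifies Hypothesis~\ref{hyp}.

We apply Theorem~\ref{th:mart} and rotate as above. We obtain a Brownian motion $B$, independent of $\go$, such that
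\[
\Xi:=\sum_{n\ge1}n^{-C}\exp\Big(c\max_{k\le n}|X_k^\go-B(\sigma^2k)|\Big)
\]
is integrable, for suitable $C$ and $c$. Conditionally on $\go$, the noise has law $\bP$ and $B$ is still a standard Brownian motion. The claim follows from Markov's inequality, with $C(\go)$ the conditional mean of $\Xi$ given $\go$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The rate}
We prove part (i) of Theorem~\ref{th:sharp} by the classical argument of Erd\H os and R\'enyi \cite{ER}. Let $m:=\lfloor\kappa\log n\rfloor$ and consider the increments
\[
B(t^\go_{im})-B(t^\go_{(i-1)m}),\qquad1\le i\le n/m .
\]
By \eqref{eq:clock}, for large $n$ they are independent and each coordinate has variance at least $cm$. So each of them exceeds $3m$ in norm with probability at least $e^{-Cm}$, which is at least $n^{-1/2}$ if $\kappa$ is small. The probability that none does is at most $\exp(-\lfloor n/m\rfloor n^{-1/2})$, which is summable in $n$.

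Almost surely, then, such an increment exists for all large $n$. The chain moves by at most $m$ in $m$ steps. At one end of that block we must therefore have $|X_k^\go-B(t_k^\go)|\ge m$.\qed

\subsection{The condition on the noise}
We prove part (ii) of Theorem~\ref{th:sharp} by contraposition. Suppose that for every i.i.d.\ disorder, with positive $\bbP$-probability, $B_N^\go$ converges in law to a positive multiple of $B$. Suppose also that (N1) fails. We show that (N2) holds.

We may take $R=I$. For $g_0\in\supp Q$, replacing $r_k$ by $g_0^{-1}r_k$ and $\go_k$ by $\go_kg_0$ changes neither the chain nor the conditions (N1) and (N2). So we may assume that $I\in\supp Q$. The rigid subspaces are then those that are invariant under $\supp Q$.

If $\rho=1$, some unit vector $u$ is fixed by all of $\supp Q$. For $\go_k\equiv I$ the coordinate $\langle u,X_n^\go\rangle=(n+1)\langle u,\ee\rangle$ is then deterministic, which excludes the assumed limit. Hence $\rho<1$.

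Let $V$ be a rigid subspace with $\alpha:=(\dim V)/d\in(0,1)$. Put $a:=\Pi_V-\alpha I$ and $G:=\{g\in SO(d):gV=V\}$. The restrictions of $G$ to $V$ and to $V^\perp$ are the full orthogonal groups. So $G$ fixes no nonzero vector, and its Haar measure has mean zero.

Given $w\in G$ and $\gep\in[0,1]$, consider the i.i.d.\ disorder in which $\go_k$ equals $w$ with probability $\gep$ and is otherwise Haar distributed on $G$. Then $\bbE\go_1=\gep w$. Since $a$ commutes with all the $\go_k$ and $r_k$, we have
\[
\bE\langle\gp_k\ee,a\,\gp_{k+j}\ee\rangle=\langle a\ee,\go_{k+1}\rbar\cdots\go_{k+j}\rbar\,\ee\rangle=O(\rho^j).
\]
By the ergodic theorem, $\bbP$-almost surely,
\begin{equation}\label{eq:aniso}
\lim_{n\to\infty}\frac1n\,\bE\langle X_n^\go,aX_n^\go\rangle=\langle a\ee,\ee\rangle+2\sum_{j\ge1}\gep^j\langle a\ee,(w\rbar)^j\ee\rangle .
\end{equation}
By \eqref{eq:XM} and Azuma's inequality, the variables $|X_n^\go|^2/n$ are uniformly integrable. As $\tr a=0$, the assumed convergence forces \eqref{eq:aniso} to vanish. This holds for all $\gep$, so
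\begin{equation}\label{eq:two}
\langle a\ee,\ee\rangle=0,\qquad\langle a\ee,w\rbar\,\ee\rangle=0\quad\text{for all } w\in G .
\end{equation}

The first identity says that $|\Pi_V\ee|^2=(\dim V)/d$, and we have proved it for every rigid $V$. If $d=2$, the existence of an invariant line forces $\supp Q\subseteq\{\pm I\}$. Then $\R\ee$ is rigid, which contradicts this identity. So $d\ge3$ and, exchanging $V$ and $V^\perp$ if necessary, we may assume that $\dim V^\perp\ge2$.

Write $\ee=\ee'+\ee''$ with $\ee'\in V$ and $\ee''\in V^\perp$. Both components are nonzero, and the second identity in \eqref{eq:two} reads
\[
(1-\alpha)\,\langle \ee',w\rbar\,\ee'\rangle=\alpha\,\langle \ee'',w\rbar\,\ee''\rangle\qquad\text{for all } w\in G .
\]
Replace $w$ by $wg$ and average over the rotations $g$ of $V^\perp$, extended by the identity on $V$. The left-hand side is unchanged and the right-hand side averages to zero. So both sides vanish for all $w\in G$. Since $G$ is transitive on the unit spheres of $V$ and $V^\perp$, we get $\rbar\,\ee'=\rbar\,\ee''=0$. Hence $\rbar\,\ee=0$, and (N2) holds.\qed

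\appendix

\section{Anisotropic limits}

We prove part (i) of Proposition~\ref{th:beyond}, with the notation of \S\ref{sec:polymer}. Let $\theta$ denote the shift on sequences. The map $(g,\go,r)\mapsto(g\go_1r_1,\theta\go,\theta r)$ preserves the product of the Haar measure, $\bbP$ and $\bP$. By Birkhoff's theorem, the averages $\frac1n\sum_{k\le n}\tgp_k\Sigma_k\tgp_k^*$ converge almost surely when $R$ is Haar distributed. Since $R$ only conjugates these averages, they also converge for $R=I$, to a bounded limit $\widehat S(\go,r)$. For every $n$ this limit satisfies
\[
\widehat S(\go,r)=\gp_n\,\widehat S(\theta^n\go,\theta^nr)\,\gp_n^* .
\]

Put $S(\go):=\bE\,\widehat S(\go,r)$. The conditional mean of $\widehat S$ given $\go,r_1,\ldots,r_n$ is $\gp_nS(\theta^n\go)\gp_n^*$. By stationarity it has the same $L^2$ norm as $S$. Letting $n\to\infty$, we see that $\widehat S$ has the same $L^2$ norm as its conditional mean $S$. Hence $\widehat S=S$ almost surely, and $\tr S=d\,\bbE\gamma_1=d\sigma^2>0$.

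For almost every $\go$, the martingale $M$ thus has bounded increments, and its bracket divided by $n$ converges $\bP$-almost surely to $S(\go)$. The martingale invariance principle \cite[Ch.~VIII]{JS} says that under these conditions $M_{\lfloor Nt\rfloor}/\sqrt N$ converges in law to $S(\go)^{1/2}B$. We conclude by \eqref{eq:XM}.\qed

\section{The homogeneous case}

We prove part (ii) of Proposition~\ref{th:beyond}. Since $\rbar$ is a contraction, the mean ergodic theorem lets us write $\ee=m+h-\rbar h$ with $\rbar m=m$. The vector $m$ is fixed by all of $\supp Q$, so
\[
X_n^\go=(n+1)m+h-\gp_n\rbar h+M_n,\qquad M_n:=\sum_{k=1}^n\gp_{k-1}(r_k-\rbar)h .
\]

Let $\Sigma$ be the covariance matrix of $r_1h$. In the same way we can write $\Sigma=S+b-\cT b$, where $S$ is the Ces\`aro limit of $\cT^j\Sigma$. The matrix $S$ is nonnegative and satisfies $\cT S=S$, so it commutes with $\supp Q$. The same is then true of the projection $\Pi$ on $\ker S$. It follows that $\langle\Pi,\Sigma\rangle=\langle\Pi,S\rangle=0$, and hence that $M$ takes its values in the range of $S$. If $S=0$ we are done.

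Otherwise, the conditional covariance of the $k$-th increment of $M$ is
\[
\gp_{k-1}\Sigma\gp_{k-1}^*=S+\big[\gp_kb\gp_k^*-\gp_{k-1}(\cT b)\gp_{k-1}^*\big]+\big[\gp_{k-1}b\gp_{k-1}^*-\gp_kb\gp_k^*\big].
\]
The first brackets are bounded martingale differences and the second ones telescope. So the martingale $S^{-1/2}M$, viewed in the range of $S$, satisfies Hypothesis~\ref{hyp} with $\tau_k=1$. We apply Theorem~\ref{th:mart} and complete $B$ by an independent Brownian motion in $\ker S$.\qed

\end{document}
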